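\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm2}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Adm}{\mathrm{Adm}}
\newcommand{\KAdm}{{}^K\!\mathrm{Adm}}
\newcommand{\deff}{\mathrm{def}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\tS}{\widetilde{\mathbb{S}}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\vs}{\varsigma}
\newcommand{\ep}{\epsilon}

\title[Levels with equidimensional affine Deligne-Lusztig varieties]{Parahoric levels with equidimensional affine Deligne-Lusztig varieties}
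\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every connected reductive group over a non-archimedean local field, we determine the parahoric levels $K$ at which all affine Deligne-Lusztig varieties $X(\mu,b)_K$ are equidimensional. On each simple factor, these are the very special levels and a short list of levels in rank one and two. Thus we extend Takaya's theorem from hyperspecial level to the largest possible range of levels. We also solve the same problem for each single sufficiently regular $\mu$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $G$ be a connected reductive group over a non-archimedean local field $F$ of any characteristic. Write $L$ for the completed maximal unramified extension of $F$ and $\sigma$ for its Frobenius. A $\sigma$-stable standard parahoric subgroup $\cK\subset G(L)$ corresponds to a set $K$ of simple affine reflections, which we call the level. To a cocharacter $\mu$ and an element $b\in G(L)$, Rapoport \cite{Rap05} attached the affine Deligne-Lusztig variety
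\[
X(\mu,b)_K=\bigl\{g\in G(L)/\cK \bigm| g^{-1}b\sigma(g)\in \cK\,\Adm(\mu)\,\cK\bigr\},
\]
where $\Adm(\mu)$ is the admissible set. It models the reduced locus of a Rapoport-Zink space of level $K$. For hyperspecial $K$, it is the closed variety $X_{\leq\mu}(b)$ in the affine Grassmannian.

Rapoport conjectured that these varieties are equidimensional at hyperspecial level. Hartl and Viehmann \cite{HV11,HV12} proved this for split groups in equal characteristic, and Takaya \cite{Tak22} proved it for all unramified groups in mixed characteristic. The last remark of \cite{Tak22} asks about very special levels of ramified quasi-split groups.

At other levels, both behaviors are known to occur. The supersingular locus is equidimensional for Hilbert modular surfaces at an inert prime with Iwahori level \cite{Sta97} and for Siegel threefolds with paramodular level \cite{Yu06}, but not in general for Siegel varieties with Iwahori level \cite{GY12}. G\"ortz, He and Rapoport \cite{GHR22} listed the cases in which the basic variety has pure dimension $0$ or $\langle2\rho,\mu\rangle$. Further equidimensionality results were obtained by Mili\'cevi\'c and Viehmann \cite{MV20} for cordial Iwahori double cosets, and by Schremmer and Viehmann \cite{SV25} for cocharacters of depth less than $2$.

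We find exactly the levels to which Takaya's theorem extends. Suppose for a moment that $G$ is adjoint and $F$-simple. Its affine Coxeter diagram over $L$ has $d$ connected components, permuted cyclically by $\sigma$. We describe $(G,K)$ by $d$, the type of one component, the automorphism $\sigma^d$ of that component, and the part of $K$ lying in it. Consider the following cases.
\begin{enumerate}[(a)]
\item $K$ is very special, that is, $\cK$ is a special maximal parahoric subgroup of $G(L)$.
\item Type $\wt A_1$ and $K=\emptyset$, with $\sigma^d=1$ and $d\leq3$, or with $\sigma^d\neq1$ and $d\leq 2$.
\item Type $\wt A_2$, $d=1$, $\sigma$ a rotation (possibly trivial), and $K=\emptyset$.
\item Type $\wt C_2$, $d=1$, $\sigma$ arbitrary, and $K$ the set of the two end nodes.
\item Type $\wt A_2$, $d=1$, $\sigma$ a reflection, and $|K|\leq1$.
\item Type $\wt C_2$, $d=1$, $\sigma=1$, and $|K|\leq 1$.
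\item Type $\wt G_2$ or $\wt B_3$, $d=1$, $\sigma=1$, and $K$ the set of the nodes of long roots.
\end{enumerate}

\begin{thm2}[Theorem \ref{thm:main}]
Let $G$ be a connected reductive group over $F$ and let $K$ be a level.
\begin{enumerate}[\upshape(1)]
\item $X(\mu,b)_K$ is equidimensional for all $\mu$ and $b$ if and only if every $F$-simple factor of $G_\ad$, with its level, is in one of the cases \textup{(a)--(d)}.
\item Let $\mu$ be sufficiently regular. Then $X(\mu,b)_K$ is equidimensional for all $b$ if and only if every such factor is in one of the cases \textup{(a)--(g)}.
\end{enumerate}
\end{thm2}

Case (a) contains the main theorem of \cite{Tak22} and answers the question raised there. Among groups that split over $L$, case (b) is the Iwahori level of $\mathrm{PGL}_2$ over an extension of degree at most $3$, or of its inner form over an extension of degree at most $2$. Case (c) is the Iwahori level of $\mathrm{PGL}_3$ and its inner forms, and case (d) is the paramodular level of $\mathrm{PGSp}_4$ and its inner form.

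The proof compares two bounds for the dimension of an irreducible component. The upper bound is He's virtual dimension. The lower bound comes from the purity of the Newton stratification, as in \cite{HV12}, \cite{Tak22} and \cite{MV20}; a version for parahoric levels is in \cite[Section 5]{SV25}. We include a short proof of the form we need. In case (a) the two bounds agree at once. In most other cases the dimension is larger than purity on Schubert varieties predicts. There we show that the Newton stratum lies in smaller closed subsets of the loop group, on which purity gives the correct value.

For the converse, the Hodge-Newton decomposition of G\"ortz, He and Nie \cite{GHN19} reduces us to a list of minimal cases. In each of them we find a non-empty open subset of $X(\mu,b)_K$ of too small a dimension. As in the dimension computation of He and Yu \cite{HY21}, we handle the admissible set through the quantum Bruhat graph.

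Section \ref{sec:1} collects the known results that we use, and Section \ref{sec:2} proves the lower bound. Section \ref{sec:3} treats sufficiently regular cocharacters. Section \ref{sec:4} treats arbitrary cocharacters and completes the classification.

\section*{Notation}

All schemes over the residue field $\bar k$ of $L$ are replaced by their perfections, and the empty scheme counts as equidimensional. Choose a maximal $L$-split $F$-torus containing a maximal $F$-split torus, with centralizer $T$, and a $\sigma$-stable alcove $\fa$ in its reduced apartment. We obtain an Iwahori subgroup $I$, the Iwahori-Weyl group $\tW$, its simple affine reflections $\tS$ and its length function $\ell$. Let $V$ be the vector space of the apartment, with an invariant scalar product $(\ ,\ )$. Let $\Phi$ be the reduced root system for which the affine Weyl group is $Q^\vee\rtimes W_0$. For $s\in\tS$, let $\alpha_s\in\Phi$ be the root normal to the wall of $s$ and pointing into $\fa$. The linear parts of $w\in\tW$ and of $\sigma$ are denoted by $\bar w$ and $\vs$. A \emph{chamber} is a Weyl chamber in $V$, and $d(C,C')$ is the number of root hyperplanes between two chambers.

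A \emph{level} is a $\sigma$-stable subset $K\subset\tS$ generating a finite group $W_K$. Let $\Phi_K\subset\Phi$ be the root system with basis $\{\alpha_s\}_{s\in K}$, and let $D\subset V$ be the open cone on which this basis is positive. Thus $K$ is very special if and only if $\Phi_K=\Phi$. The set of minimal representatives of $W_K\backslash\tW$ is denoted by ${}^K\tW$.

A \emph{cocharacter} $\mu$ is a dominant element of the inertia coinvariants of $X_*(T)$. If $G$ is adjoint or unramified, every such element comes from a dominant element of $X_*(T)$. We normalize the action so that $t^\lambda\in\tW$ translates by $\lambda$, and set
\[
\Adm(\mu)=\{w\mid w\leq t^\lambda\text{ for some }\lambda\in W_0\mu\},\qquad \KAdm(\mu)=\Adm(\mu)\cap{}^K\tW.
\]
We put $c(w)=\ell(t^\mu)-\ell(w)$, where $\ell(t^\mu)=\langle2\rho,\mu\rangle$. We call $\mu$ \emph{sufficiently regular} if its pairings with the simple roots exceed a suitable constant depending only on $\Phi$. The dominant Newton point of $b$ is $\nu_b$, and $\deff(b)$ is the $F$-rank of the quasi-split inner form of $G$ minus that of the $\sigma$-centralizer $J_b$. By \cite{He16b}, $X(\mu,b)_K\neq\emptyset$ if and only if $[b]\in B(G,\mu)$.

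\section{Strata of affine Deligne-Lusztig varieties}\label{sec:1}

Here we reduce to simple groups and state the results from the literature on which the proof rests.

\subsection{Reduction to simple groups}\label{ssec:red}

Each connected component of the partial affine flag variety of $G$ maps isomorphically onto one for $G_\ad$. The components for $G_\ad$ that meet $X(\mu_\ad,b_\ad)_K$ are permuted transitively by the $\sigma$-centralizer (see \cite[Section 2]{GHN15} and \cite{HZ20}). Hence, for $[b]\in B(G,\mu)\cong B(G_\ad,\mu_\ad)$, the varieties for $G$ and $G_\ad$ have irreducible components of the same dimensions. The latter variety is a product over the simple factors.

Until Theorem \ref{thm:main}, we therefore assume that $G$ is adjoint and $F$-simple. As $X(0,b)_K$ is discrete, we also assume $\mu\neq0$.

\subsection{Dimensions of strata}

Let $X_w(b)=\{g\in G(L)/I\mid g^{-1}b\sigma(g)\in IwI\}$. An element $x\in\tW$ is \emph{straight} if $\ell(x)=\langle2\rho,\nu_x\rangle$, or equivalently $\ell((x\sigma)^n)=n\ell(x)$ for all $n\geq1$. For example, $\sigma$-Coxeter elements of the affine Weyl group are straight \cite{HN14}.

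\begin{prop}[\cite{He14,He16a,He16b}]\label{prop:basic}
\leavevmode
\begin{enumerate}[\upshape(1)]
\item If $x$ is straight, then $IxI$ lies in one $\sigma$-conjugacy class. A class meets $\ov{IwI}$ if and only if it contains a straight element $x\leq w$.
\item We have $\dim X_w(b)\leq\ell(w)-\langle2\rho,\nu_b\rangle$. If $w\in W_J$ for some level $J$, then $\dim X_w(1)=\ell(w)$.
\item Let $s\in\tS$ and $w'=sw\sigma(s)$. If $\ell(w')=\ell(w)$, then $\dim X_w(b)=\dim X_{w'}(b)$. If $\ell(w')<\ell(w)$, then $\dim X_w(b)=1+\max\{\dim X_{w'}(b),\dim X_{sw}(b)\}$.
\end{enumerate}
\end{prop}

Given $\mu$ and $b$, we measure the dimension of a scheme $Z$ by its \emph{excess}
\[
e(Z)=2\dim Z-\langle2\rho,\mu-\nu_b\rangle+\deff(b).
\]
Choose a special vertex $o$ of $\fa$ with $\sigma(o)\in\tW o$; any such vertex may be used. For $w\in\Adm(\mu)$, let $C$ be the chamber containing $w\fa-o$, and put
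\[
\ep(w)=d(C,\bar w\vs C)-c(w).
\]
This is the excess corresponding to He's virtual dimension. We call $w$ \emph{full} if $\bar w\vs$ fixes no non-zero vector of $\ov C$. In He's notation, this says that $\eta_\sigma(w)$ has full $\sigma$-support.

\begin{prop}[{\cite[Theorem 2.30]{He16a}, \cite[Theorem 6.1]{He21}}]\label{prop:virt}
Let $w\in\Adm(\mu)$ and $[b]\in B(G,\mu)$.
\begin{enumerate}[\upshape(1)]
\item We have $e(X_w(b))\leq\ep(w)$.
\item Suppose that $b$ is basic and that $w\fa-o$ is far from the walls of its chamber. Then $X_w(b)\neq\emptyset$ if and only if $w$ is full, and in that case $e(X_w(b))=\ep(w)$.
\end{enumerate}
\end{prop}

A general group is reduced to a quasi-split one by writing $\sigma$ as the product of an element of length zero and a Frobenius fixing $o$. The virtual dimension is an integer, so for every non-empty $Z$ and every chamber $C$ we have
\begin{equation}\label{eq:parity}
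e(Z)\equiv\ep(w)\equiv d(C,\vs C)\pmod 2.
\end{equation}

For an integer $n\geq1$, let $I_n$ be the Moy-Prasad subgroup of depth $n$ at the barycenter of $\fa$. If a bounded locally closed subset $Y$ of the loop group $LG$ is right $I_n$-stable, put $\dim_KY=\dim Y/I_n-\dim\cK/I_n$. For $w\in{}^K\tW$, let $Y_w$ be the set of $\sigma$-conjugates of $IwI$ under $\cK$, and let $X_{K,w}(b)=\{g\cK\mid g^{-1}b\sigma(g)\in Y_w\}$. Write $w\preceq w'$ if $uw\sigma(u)^{-1}\leq w'$ for some $u\in W_K$.

\begin{prop}[{\cite{GH15}, \cite{He16b}, \cite[Section 6]{HR17}}]\label{prop:EKOR}
The set $\cK\,\Adm(\mu)\,\cK$ is the disjoint union of the irreducible locally closed subsets $Y_w$ for $w\in\KAdm(\mu)$. We have $\dim_KY_w=\ell(w)$, and $\ov{Y_{w'}}$ is the union of the $Y_w$ with $w\preceq w'$. The map $X_w(b)\to X_{K,w}(b)$ is surjective with finite fibers.
\end{prop}

We call $X_{K,w}(b)$ the \emph{stratum} of $w$. The maximal elements of $\KAdm(\mu)$ are the $t^\lambda$ with $\lambda\in W_0\mu\cap\ov D$. Such an element is the largest one in ${}^K\tW\cap W_Kt^\lambda W_K\subset t^\lambda W_K$, and $\cK t^\lambda\cK$ is open in $\cK\,\Adm(\mu)\,\cK$. This gives the following rules for $w\prec w'$ in $\KAdm(\mu)$:
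\begin{equation}\label{eq:rules}
c(w')<c(w);\qquad w\in t^\lambda W_K\Rightarrow w'\in t^\lambda W_K;\qquad w'=t^\lambda\Rightarrow w\leq w'.
\end{equation}
The stratum of $w$ is open in $X(\mu,b)_K$ as soon as the strata of all $w'\succ w$ are empty.

\subsection{The Hodge-Newton decomposition}

A vector $v\in V^\vs$ defines a Levi $F$-subgroup $M_v$ with root system $\Phi_v=\{\alpha\mid\alpha(v)=0\}$. Its parahoric subgroup $\cK\cap M_v(L)$, the \emph{induced level}, has root system $\Phi_K\cap\Phi_v$. Let $\mu_v\in W_0\mu$ be an element maximizing the scalar product with $v$.

\begin{prop}[{\cite[Theorem 4.17]{GHN19}}]\label{prop:HN}
Let $[b]\in B(M_v,\mu_v)$ and suppose that $M_v$ contains the centralizer in $G$ of its Newton point. Then $X(\mu,b)_K$ is the disjoint union of open and closed copies of the varieties $X^{M_{v'}}(\mu_{v'},b_{v'})$ at the induced levels. Here $v'$ runs through $W_0v\cap V^\vs$ modulo $W_K^\sigma$, and $[b_{v'}]$ is the class in $B(M_{v'},\mu_{v'})$ that is contained in $[b]$.
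\end{prop}

The excess of a component is the same for $G$ and for $M_{v'}$.

Let $\mu^\diamond$ be the Galois average of $\mu$. We call $[b]\in B(G,\mu)$ \emph{decomposable} if some simple coroot has coefficient zero in $\mu^\diamond-\nu_b$. If a simple root has coefficient zero and vanishes on $\nu_b$, then it vanishes on $\mu^\diamond$ and its neighbors also have coefficient zero. Since $\mu\neq0$, it follows that for decomposable $b$ the simple roots that have non-zero coefficient or vanish on $\nu_b$ form a proper subset. So $b$ is Hodge-Newton decomposable in the sense of \cite{GHN19}, and Proposition \ref{prop:HN} applies with a Levi subgroup of that type. The basic class is indecomposable.

We call $w\in\Adm(\mu)$ \emph{decomposable} if there is a non-zero $v\in V^\vs$ with $\bar wv=v$ and $(v,w(x)-x)=(v,\mu_v)$. Here $x$ is a point of the apartment, whose choice does not matter.

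\begin{lem}\label{lem:dec}
Suppose that $w\in\Adm(\mu)$ and $X_w(b)\neq\emptyset$. Then $w$ is decomposable if and only if $b$ is.
\end{lem}
\begin{proof}
Suppose that some decomposable class meets $IwI$. Proposition \ref{prop:HN} for $K=\emptyset$ shows that $w\in\Adm^{M_v}(\mu_v)$ for some $v\neq0$, so $w$ is decomposable. Moreover, $w$ is then a $P$-alcove for the parabolic subgroup defined by $v$. By \cite[Theorem 3.3.1]{GHN15} (see also \cite[Section 4]{GHN19}), every class meeting $IwI$ comes from $B(M_v,\mu_v)$ and is therefore decomposable. Finally, if $w$ is decomposable, the Newton vector of $w\sigma$ has scalar product $(v,\mu_v)$ with $v$. So the class of $w$ itself is decomposable, and the preceding argument applies.
\end{proof}

\section{A lower bound for irreducible components}\label{sec:2}

We now bound the dimension of every irreducible component from below. The idea of combining purity with the dimension $\langle2\rho,\nu_b\rangle$ of a central leaf is due to Hartl and Viehmann \cite{HV12}. A valuation ring will take the place of their local foliation.

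Put $r(b)=\langle2\rho,\nu_b\rangle-\deff(b)$. We use three known facts.
\begin{enumerate}[(i)]
\item If $[b]<[b']$, then $r(b')-r(b)$ is twice the length of a maximal chain between them \cite[Theorem 7.4]{Cha00}, \cite{Vie20}.
\item Let $U$ be an irreducible scheme perfectly of finite type and let $h\in LG(U)$. The class of $h$ can only drop under specialization \cite[Theorem 3.6]{RR96}, and the locus where it is not generic is empty or of pure codimension one. The second statement follows from \cite[Main Theorem B]{Vas06} and \cite[Theorem 7.4]{HV11} by taking a faithful representation; see also \cite[Section 5]{SV25}.
\item The stack of $G$-isocrystals that are geometrically isomorphic to $b$ is the classifying stack of $J_b(F)$ \cite[Theorem I.2.1]{FS21}.
\end{enumerate}

\begin{thm}\label{thm:lower}
Let $Y\subset\cK\,\Adm(\mu)\,\cK$ be closed, irreducible, right $I_n$-stable for some $n$, and stable under $\sigma$-conjugation by $\cK$. Suppose that $r\leq r_Y$ on all classes meeting $Y$. Then every irreducible component $Z$ of $X_Y=\{g\cK\mid g^{-1}b\sigma(g)\in Y\}$ satisfies
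\[
e(Z)\geq2\dim_KY-r_Y-\ell(t^\mu).
\]
\end{thm}
\begin{proof}
We may assume that $b$ represents a straight element $x$. Let $\wt Z\subset LG$ be the preimage of $Z$, which is bounded. Choose $m$ and then a large $n$ such that $g^{-1}I_mg\subset\cK$ and $gI_ng^{-1}\subset I_m$ for all $g\in\wt Z$. Let $E\subset Y/I_n$ be the closure of the image of
\[
\phi\colon\wt Z\to Y/I_n,\qquad g\mapsto g^{-1}b\sigma(g)I_n.
\]
The map $\phi$ factors through $\wt Z/I_{n'}$ for large $n'$, so all dimension counts below take place in finite type.

We first bound $\dim E$ from above. Counting affine roots gives $\dim I_mbI_m/I_m=\ell(x)$. For $g\in IwI$, the relative dimension of $I$ and $gIg^{-1}$ is $\ell(w)-\ell(w^{-1})=0$. Hence $\dim I_m/gI_ng^{-1}=\dim I_m/I_n$ for $g\in\wt Z$, and likewise for $\sigma(g)$. The first quotient is a fiber of $\wt Z/I_n\to I_m\backslash\wt Z$, so
\[
\dim I_m\backslash\wt Z=\dim Z+\dim\cK/I_n-\dim I_m/I_n.
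\]
Each set $\phi(I_mg)$ lies in $g^{-1}I_mbI_m\sigma(g)/I_n$, which has dimension $\ell(x)+\dim I_m/I_n$. Adding, we get
\begin{equation}\label{eq:up}
\dim E\leq\dim Z+\dim\cK/I_n+\langle2\rho,\nu_b\rangle.
\end{equation}

Next choose $g_0\in\wt Z(\bar k)$ such that $g_0\cK$ lies on no other component of $X_Y$. Let $U\subset Y/I_n$ be an affine open neighborhood of $y=\phi(g_0)$. Since $I_n$ is split pro-unipotent, there is a section $h\colon U\to Y$, and we can arrange that $h(y)=g_0^{-1}b\sigma(g_0)$. If the generic class of $h$ is not $[b]$, then (ii) gives an irreducible divisor through $y$ with a smaller generic class. We repeat this step. By (i), we reach an irreducible closed subset $U'\ni y$ of codimension at most $(r_Y-r(b))/2$ whose generic class is $[b]$.

Let $R$ be a valuation ring of an algebraic closure of the function field of $U'$, with center $y$ and residue field $\bar k$. The class of $h$ is constant on $\operatorname{Spec}R$, and every $J_b(F)$-torsor over $R$ is trivial. By (iii), $h=g^{-1}b\sigma(g)$ for some $g\in LG(R)$. After a translation by $J_b(F)$, the specialization of $g$ is $g_0$. The map $g\cK\colon\operatorname{Spec}R\to X_Y$ then lands in $Z$, by the choice of $g_0$. Thus $U'\subset E$, and
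\[
\dim E\geq\dim_KY+\dim\cK/I_n-(r_Y-r(b))/2.
\]
Together with \eqref{eq:up}, this is the claim.
\end{proof}

\begin{cor}\label{cor:lower}
Let $Z$ be an irreducible component of $X(\mu,b)_K$.
\begin{enumerate}[\upshape(1)]
\item We have $e(Z)\geq0$. If the generic point of $Z$ lies in the stratum of some $w\preceq t^\lambda$, where $t^\lambda$ is maximal in $\KAdm(\mu)$ and not straight, then $e(Z)>0$.
\item We have $e(Z)=0$ if $K$ is very special, and also if the type is $\wt A_1$ with $d=1$ and $\sigma=1$.
\item We have $e(Z)=0$ if $\Phi$ has rank two, $d=1$, $\sigma=1$ and $b$ is decomposable.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Take $Y=\ov{Y_{t^\lambda}}$. By Proposition \ref{prop:basic}(1), we can take for $r_Y$ the largest length of a straight element $x\leq t^\lambda$.

(2) If $K$ is very special, take its vertex as $o$. An element of $\KAdm(\mu)$ has the form $w=t^\lambda u$ with $\lambda\leq\mu$ dominant, $u\in W_K$ and $\ell(w)=\ell(t^\lambda)-\ell(u)$. So $\ep(w)=-\langle2\rho,\mu-\lambda\rangle\leq0$. In type $\wt A_1$, the number $\ep(w)$ is even and at most $1$.

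(3) This follows from (2) and Proposition \ref{prop:HN}.
\end{proof}

\section{Sufficiently regular cocharacters}\label{sec:3}

Throughout this section $\mu$ is sufficiently regular. We show that equidimensionality fails outside the cases (a)--(g) and holds in the cases (e)--(g). If the generic point of a component of $X(\mu,b)_K$ lies in the stratum of $w$, then $\ep(w)\geq0$ by Corollary \ref{cor:lower}(1), so $c(w)\leq|\Phi^+|$. All elements of $\Adm(\mu)$ in this section satisfy $c(w)\leq3|\Phi^+|$.

\subsection{Paths in the quantum Bruhat graph}

Take $o$ as the origin and identify the chambers with $W_0$, so that the identity is the chamber containing $\fa$. The quantum Bruhat graph $\Gamma$ has the chambers as vertices. For $\beta\in\Phi^+$, it has an edge $x\to xs_\beta$ of weight $0$ if $\ell(xs_\beta)=\ell(x)+1$, and one of weight $\beta^\vee$ if $\ell(xs_\beta)=\ell(x)+1-\langle2\rho,\beta^\vee\rangle$. Adjacent chambers are joined in both directions by \emph{short} edges. The other edges are called \emph{long}. They join chambers at odd distance at least $3$ and cannot be reversed. Let $d_\Gamma$ be the directed distance in $\Gamma$; it has the same parity as $d$.

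To a path from $x$ to $z$ of total weight $\gamma$ we attach $w=xt^{\mu-\gamma}z^{-1}$. The trivial path at $C$ gives a translation, denoted by $t_C$. By \cite[Proposition 4.4]{LS10} and \cite{Mil21}, the elements covered by $w$ in the Bruhat order are obtained by adding one edge at either end of the path. In particular, $\vs$ is an automorphism of $\Gamma$, and we have the following dictionary (compare \cite{HY21}).

\begin{enumerate}[(P1)]
\item Every admissible element $w$ comes from a path, of length $c(w)$. We have $w\leq w'$ if and only if some path of $w$ contains a path of $w'$.
\item If the path runs from $C$ to $C'$, then $w\fa$ lies deep in $C$ and $\bar wC'=C$. So $w\in{}^K\tW$ if and only if $C\subset D$, and $\ep(w)=d(C',\vs C)-c(w)$.
\item If $s\in\tS$ and $\alpha_s>0$ on $C_1$, then $C_1\to\bar sC_1$ is an edge, called an \emph{$s$-edge}. Adding it at the end of a path of $w$ gives $ws$, and adding it at the start gives $sw$.
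\item Every $w$ is given by any shortest path between its ends, together with some loops $C_1\to C_2\to C_1$ along short edges \cite[Lemma 1]{Pos05}. The weight of a loop is the simple coroot given by the type of the wall it crosses. So a loop can be moved to any other chamber of the path.
\item If the closures of all chambers on a path share a non-zero vector of $V^\vs$, then $w$ is decomposable. Indeed, all reflections along the path fix that vector. The element $t_C$ is decomposable if and only if it is not full.
\end{enumerate}

For $w$ running from $C$ to $C'$, put $\delta(w)=d_\Gamma(C',\vs C)-c(w)$. The first statement below is a weak form of the description of generic Newton points in \cite{Mil21}.

\begin{lem}\label{lem:delta}
Let $w\in\KAdm(\mu)$ run from $C$ to $C'$, with $c(w)\leq|\Phi^+|$. Then $r\leq\ell(w)-d_\Gamma(C',\vs C)$ on all classes meeting $\ov{Y_w}$. If the generic point of a component $Z$ of $X(\mu,b)_K$ lies in the stratum of an element $\preceq w$, then $e(Z)\geq\delta(w)$.
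\end{lem}
\begin{proof}
By Proposition \ref{prop:basic}(1) and Theorem \ref{thm:lower}, it is enough to prove that $\ell(w)-\ell(x)\geq d_\Gamma(C',\vs C)$ for straight $x\leq w$. We may assume $\ell(w)-\ell(x)\leq|\Phi^+|$. A path of $x$ passes in turn through $C_1,C,C',C_1'$, where $C_1,C_1'$ are its ends. As $\mu$ is sufficiently regular, the equality $\ell(x\sigma(x))=2\ell(x)$ forces $C_1'=\vs C_1$. Follow the last part of the path by the image of its first part under $\vs$. This is a path from $C'$ to $\vs C$ of length $\ell(w)-\ell(x)$.
\end{proof}

In rank two we number the chambers cyclically, view $D$ as a set of chambers, and write $t_k$ for the translation at the chamber $k$. We shall use two explicit graphs.

In type $\wt A_2$, the half-planes $\alpha_s>0$ are $\{0,1,2\}$, $\{2,3,4\}$ and $\{4,5,0\}$. The long edges are $1\to4$, $3\to0$ and $5\to2$. If $\sigma$ is a reflection, we take $\vs(k)=-k$; then $D\supset\{2,3,4\}$ unless $K$ is very special.

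In type $\wt C_2$, let $s_1$ be the middle node. The half-planes of $s_1,s_0,s_2$ are $\{0,1,2,3\}$, $\{3,4,5,6\}$ and $\{5,6,7,0\}$. The long edges are $1\to6$, $2\to5$, $4\to1$, $5\to0$, $6\to3$ and $7\to2$. If $\sigma\neq1$, then $\vs(k)=3-k$.

\subsection{Criteria for failure}

\begin{defi}
The pair $(G,K)$ is \emph{bad} if for every sufficiently regular $\mu$ some $X(\mu,b)_K$ is not equidimensional. A \emph{witness} is a full element $t_Cu$, with $C\subset D$, of one of the following kinds.
\begin{enumerate}[(W1)]
\item $u\in W_K$ has minimal length among the elements of $W_K$ for which $t_Cu$ is full.
\item $u=s\in\tS$ with $\alpha_s>0$ on $C$, and neither $t_C$ nor $t_{\bar sC}$ is full.
\end{enumerate}
\end{defi}

By \eqref{eq:rules} and (P1), a witness is $\preceq$-maximal among the full elements of $\KAdm(\mu)$.

\begin{lem}\label{lem:witness}
Let $w,w'\in\KAdm(\mu)$ be given by fixed paths of length at most $|\Phi^+|$.
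\begin{enumerate}[\upshape(1)]
\item If $w$ is maximal among the full elements and $\ep(w')>\ep(w)$, then $(G,K)$ is bad.
\item Suppose that $d=1$ and that $w$ is a witness of kind \textup{(W1)} with $c(w)\leq1$. If $\ep(w')>\ep(w)$, then the pairs with the same diagram, automorphism and level are bad for every $d$. If $\ep(w')=\ep(w)$ and the first chamber of $w'$ is the source of a long edge, they are bad for every $d\geq2$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $b$ be basic. By Proposition \ref{prop:virt}(2), the stratum of $w$ is non-empty and open, of excess $\ep(w)$. Let $w'$ start at $C_1$. Extend its path by short edges, each moving away from $\vs C_1$, until it ends at $-\vs C_1$. The resulting element is full and has the same value of $\ep$ as $w'$. So its stratum has larger dimension than that of $w$.

(2) For general $d$, the Frobenius acts by $(x_1,\dots,x_d)\mapsto(\vs x_d,x_1,\dots,x_{d-1})$. If $w$ starts at $C$, then $(w,t_C,\dots,t_C)$ is again a witness of kind (W1), with the same $\ep$. Compare it with $(w',t_{C_1},\dots,t_{C_1})$, whose value is $\ep(w')$. Replacing the second entry by a long edge starting at $C_1$ increases this value by at least $2$.
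\end{proof}

\begin{lem}\label{lem:levi}
Suppose that $(G,K)$ is not bad, and let $v\in V^\vs$.
\begin{enumerate}[\upshape(1)]
\item No simple factor of $(M_v)_\ad$, with the induced level, is bad.
\item Suppose that $G$ is quasi-split, that $M_v$ has semisimple $F$-rank one, and that $\Phi_v$ has rank at least two. If $\Phi_v\subset\Phi_K$, then $\Phi_{v'}\subset\Phi_K$ for all $v'\in W_0v\cap V^\vs$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $\mu$ is regular, Proposition \ref{prop:HN} applies to every class in $B(M_v,\mu_v)$. This gives (1). For (2), take the basic class of $M_v$. The piece for $v$ has excess $0$. The group $M_{v'}$ is of type $\wt A_1$ with at least two components, or of type $\wt A_2$ with a reflection. If its level is not very special, its cone $D$ contains a chamber $C$ with $\vs C\neq C$. Then $t_C$ is full for $M_{v'}$, and the piece for $v'$ has positive excess.
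\end{proof}

\subsection{Bad levels}

Let $n$ be the rank of an irreducible component of $\Phi$.

\begin{prop}\label{prop:badsmall}
If $n\leq2$ and $(G,K)$ is in none of the cases \textup{(a)--(g)}, then it is bad.
\end{prop}
\begin{proof}
Suppose $n=1$, so that $K=\emptyset$. The numbers $\ep(t_C)$ are all the integers in $[0,d]$ of one parity, which is even exactly when $\sigma^d=1$. The element $t_C$ is full when $\ep(t_C)>0$. Outside case (b) there are two positive values, and Lemma \ref{lem:witness}(1) applies.

Suppose $n=2$ and $d=1$. There are three cases.

\emph{Type $\wt A_2$, $\sigma=1$, $K=\{s\}$.} Say $D=\{0,1,2\}$. The element $w=(0\to1\to2)$ is full and $\ep(w)=0$. The only full element of $\KAdm(\mu)$ with $c<2$ is $w'=(1\to4)$, and $\ep(w')=2$. The elements $w$ and $sws$ have paths of length two, from $0$ to $2$ and from $5$ to $3$. Such paths cannot contain $1\to4$. So $w\not\preceq w'$, and Lemma \ref{lem:witness}(1) applies.

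\emph{Type $\wt G_2$, $|D|\geq3$.} Take $s\in K$, or any $s$ if $K=\emptyset$. The $s$-edges starting at the second and third chambers from the wall of $s$ are witnesses with $\ep=2$ and $\ep=4$.

\emph{Type $\wt C_2$, $\sigma\neq1$, $K\subset\{s_1\}$.} Let $x=(0\to1\to6\to3)$ and let $b$ represent $x$. The map $x\sigma$ is a translation, so $x$ is straight, $\deff(b)=0$ and $r(b)=\ell(t^\mu)-3$. The element $x$ lies below $t_0$ and below $w=(1\to6)$. Since $d_\Gamma(0,3)=3$ and $d_\Gamma(6,2)=2$, Lemma \ref{lem:delta} shows that $[b]$ is the generic class of both $It_0I$ and $IwI$. It also shows that $\dim X(\mu,b)_K\geq3$, whereas $\dim X_w(b)\leq2$ by Proposition \ref{prop:basic}(2). As $t_0$ is full, $b$ is indecomposable. The only elements of $\Adm(\mu)$ above $w$ are $t_1$ and $t_6$, and they are decomposable. So the stratum of $w$ is non-empty and open.

Finally suppose $n=2$ and $d\geq2$; now $D$ refers to one component. If $\sigma^d=1$, then $\Phi_K$ is $W_0$-stable by Lemma \ref{lem:levi}(2), so $K=\emptyset$ or $|D|=2$. For $K=\emptyset$, the elements $(t_k,t_0,\dots,t_0)$ with $k=2,3$ are witnesses with $\ep=4,6$. In all remaining cases we use the last statement of Lemma \ref{lem:witness}(2) with the following elements.
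\begin{itemize}
\item If $|D|=2$, take for $w=w'$ a long $s$-edge starting in $D$, with $s\in K$.
\item In type $\wt A_2$ with a non-trivial rotation, take $w=w'=t_3$.
\item In type $\wt A_2$ with a reflection, take $w=t_2$ and $w'=(3\to0)$.
\item In type $\wt C_2$ with $\sigma^d\neq1$ and $K\subset\{s_1\}$, take $w=t_0$ and $w'=(1\to6)$.\qedhere
\end{itemize}
\end{proof}

For higher rank we use Table \ref{tab}, in which $d=1$ and the roots $\alpha_i=\alpha_{s_i}$ are as follows.
\begin{itemize}
\item $\wt A_n$: $V=\mathbb{R}^{n+1}/\mathbb{R}(1,\dots,1)$ and $\alpha_i=x_i-x_{i+1}$, with indices modulo $n+1$.
\item $\wt B_n$: $\alpha_0=x_{n-1}+x_n$, $\alpha_i=x_{n-i}-x_{n-i+1}$ for $0<i<n$, and $\alpha_n=-x_1$.
\item $\wt C_3$: $\alpha_0=-2x_1$, $\alpha_1=x_1-x_2$, $\alpha_2=x_2-x_3$ and $\alpha_3=2x_3$.
\item $\wt D_4$: the roots are $\pm2x_i$ and $\pm x_1\pm x_2\pm x_3\pm x_4$, with $\alpha_i=2x_i$ for $1\leq i\leq4$ and $\alpha_0=-\sum x_i$.
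\end{itemize}
The symbol $[x]u$ stands for $t_Cu$, where $C$ contains the vector $x$. Coordinates are written as digits, a bar is a minus sign, and $w_K$ is the longest element of $W_K$. By (P2) and (P3), $\ep([x]u)$ is the number of root hyperplanes between $\bar u^{-1}x$ and $\vs x$, minus $\ell(u)$.

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.15}
\[
\begin{array}{r|c|c|c|lc|lc}
&\text{type}&\vs x&K&w&\ep(w)&w'&\ep(w')\\\hline
1&\wt A_3&(x_3,x_4,x_1,x_2)&\{1,3\}&[3241]s_1&2&[4321]&4\\
2&&&\emptyset&[4321]&4&[4312]&6\\
3&\wt A_5&(x_3,x_4,x_5,x_6,x_1,x_2)&\{1,3,5\}&[435261]s_1&4&[654321]&8\\
4&&&\emptyset&[345261]&6&[654321]&8\\
5&\wt A_3&-(x_3,x_2,x_1,x_4)&\{1,2\}&[4213]s_2&1&[4321]&3\\
6&&&\emptyset&[4321]&3&[4231]&5\\
7&\wt C_3&-(x_3,x_2,x_1)&\{1,2\}&[21\bar3]s_1&2&[321]&6\\
8&&&\subset\{0,3\}&[\bar123]&4&[\bar132]&6\\
9&\wt D_4&(x_2,x_3,x_4,x_1)&\{1,2,3,4\}&[1567]s_1&2&[8124]&4\\
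10&&&\subset\{0\}&[\bar8\bar1\bar2\bar4]&4&[1\bar24\bar8]&8\\\hline
11&\wt A_3&-(x_4,x_3,x_2,x_1)&\subset\{0,2\}&[2314]s_2&2&[3214]&4\\
12&\wt A_4&-(x_5,x_4,x_3,x_2,x_1)&\{0,1,4\}&[21453]s_4&2&[21543]&4\\
13&&&\subset\{0\}&[21543]&4&[31524]&8\\
14&\wt D_4&(x_2,x_3,x_1,x_4)&\subset\{0,4\}&[\bar8\bar1\bar24]&4&[\bar81\bar24]&6\\\hline
15&\wt B_3&(x_1,x_2,-x_3)&\{0,1,2\}&[321]s_2s_1&1&[321]w_K&3\\
16&\wt B_3&x&\subset\{3\}&[\bar231]s_0&4&[\bar132]s_0&6\\
17&\wt C_3&x&\subset\{0,3\}&[\bar312]s_0&4&[\bar312]s_0s_3&6\\
18&\wt B_4&x&\{0,1,2,3\}&[4321]s_3s_2s_0&2&[4321]w_K&4
\end{array}
\]
\caption{Witnesses $w$ and elements $w'$ with larger $\ep$.}\label{tab}
\end{table}

\begin{lem}\label{lem:table}
The pairs in Table \ref{tab} are bad. Those in rows \textup{1--14} are bad for every $d$.
\end{lem}
\begin{proof}
We check that each $w=t_Cu$ is a witness. In rows 1--10, $V^\vs$ is a line, spanned in the five types by $(1,0,1,0)$, $(1,0,1,0,1,0)$, $(1,0,-1,0)$, $(1,0,-1)$ and $(1,1,1,1)$. In the even rows it meets $\ov C$ only in $0$. In the odd rows $\ov C$ contains the given vector, and $\bar u\vs$ has no non-zero fixed vector.

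In row 11, the chambers $C$ and $\bar s_2C$ have the $\vs$-fixed vectors $(-1,1,-1,1)$ and $(-1,-1,1,1)$ in their closures. The fixed line of $\bar s_2\vs$ is spanned by $(-1,0,0,1)$ and meets $\ov C$ only in $0$. In row 12, $\ov C$ contains $(0,-1,0,1,0)\in V^\vs$, and it meets the fixed line of $\bar s_4\vs$, spanned by $(-1,-1,0,1,1)$, only in $0$. In rows 13 and 14 we have $\ov C\cap V^\vs=0$.

In row 15, $\bar u\vs$ is a Coxeter element, and for shorter $u$ it fixes $(1,0,0)$ or $(1,1,0)$. In rows 16 and 17, no $t_C$ is full, and $\alpha_0$ is positive on $\ov C\setminus0$. In row 18, the fixed line of $\bar u$ is spanned by $(1,1,1,-1)$. A shorter $u$ omits $s_3$, $s_2$ or $s_0$, and so fixes $(1,0,0,0)$, $(1,1,0,0)$ or $(1,1,1,1)$.

Thus $w$ is of kind (W2) in rows 11, 16, 17 and of kind (W1) elsewhere. Lemma \ref{lem:witness} gives all claims except row 11 with $d\geq2$. In that case there is a quasi-split Levi subgroup of type $\wt A_1$ with $2d\geq4$ components and Iwahori level, and Lemma \ref{lem:levi}(1) applies.
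\end{proof}

\begin{thm}\label{thm:bad}
If $(G,K)$ is in none of the cases \textup{(a)--(g)}, then it is bad.
\end{thm}
\begin{proof}
By Proposition \ref{prop:badsmall}, we may assume that $n\geq3$ and $\Phi_K\neq\Phi$. We suppose that $(G,K)$ is not bad and derive a contradiction, using Lemma \ref{lem:levi}(1) without further mention.

\emph{Step 1: $G$ is anisotropic.} The type is $\wt A_n$ and $K=\emptyset$. For $d=1$, every $t_C$ is full, and the numbers $\ep(t_C)$ are the lengths of the $(n+1)$-cycles. There are $n!$ such cycles, of which only $2^{n-1}<n!$ are Coxeter elements. So two lengths occur, and Lemma \ref{lem:witness}(2) applies.

\emph{Step 2: $G$ has $F$-rank one.} Then $\sigma^d$ has two orbits on a component of the diagram, and $K$ is empty or one orbit. Up to symmetry, the possibilities are rows 1--10, a rotation of $\wt A_{2m-1}$ with $m\geq4$, and an automorphism of $\wt D_5$ of order four. In the last two cases, the minimal Levi subgroup has an anisotropic factor of type $\wt A_{m-1}$ or $\wt A_3$, which is bad by Step 1.

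\emph{Step 3: $G$ is not quasi-split and has $F$-rank at least two.} Choose a chamber whose closure contains a generic vector of $V^\vs$, and let $J\neq\emptyset$ be the set of its simple roots that vanish on $V^\vs$. Take a component of $J$ and a simple root $\alpha\notin J$ adjacent to it. The set $J$ and the Galois orbit of $\alpha$ define a Levi subgroup. Its simple factor containing $\alpha$ has $F$-rank one and is not quasi-split. By Proposition \ref{prop:badsmall} and Step 2, this factor is in case (d) with $\sigma\neq1$.

Hence $d=1$, and every component of $J$ is a single short root that is joined to each of its neighbors by a double bond. So $\Phi$ has type $B_n$ and $\vs$ changes the sign of $x_n$. The same argument applies to the Levi subgroups on the coordinates $x_i,x_n$, so $x_i\pm x_n\in\Phi_K$ for all $i<n$. Thus $\Phi_K$ is the set of long roots, and the Levi subgroup on the last three coordinates is row 15.

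\emph{Step 4: $G$ is quasi-split and $\sigma^d\neq1$.} The relative Weyl group is transitive on the relative roots of each length. So a root outside $\Phi_K$ lies in a quasi-split Levi subgroup of type ${}^2A_3$, ${}^2A_4$ or ${}^3D_4$, and we may assume that $G$ is of one of these types. Lemma \ref{lem:levi}(2) excludes the level $\{1,3\}$ in the first type, the levels $\{1,4\}$, $\{2,3\}$, $\{0,2,3\}$ in the second, and the levels $\{1,2,3\}$, $\{1,2,3,4\}$ in the third. The other levels that are not very special are rows 11--14.

\emph{Step 5: $\sigma^d=1$.} If $d\geq2$, a root outside $\Phi_K$ lies in a Levi subgroup with $d$ components of rank two, which is bad. So $d=1$. By Proposition \ref{prop:badsmall}, each Levi subsystem of type $A_2$ is contained in $\Phi_K$ or disjoint from it.

For $n=3$, these subsystems meet pairwise, so $\Phi_K$ contains all or none of their roots. This leaves case (g), rows 16 and 17, and type $\wt A_3$ with $K=\emptyset$. In the last case, $w=[4231]s_1s_3$ is full with $\ep(w)=2$. Its two paths consist of an $s_1$-edge and an $s_3$-edge. Each of these edges exchanges the first and third, or the second and fourth, largest coordinates, and so is not full. Thus $w$ is maximal among the full elements, while $\ep([4132]s_1)=4$.

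For $n\geq4$, it follows that $\Phi_K$ contains all Levi subsystems of type $A_3$ or $C_3$. These cover $\Phi$, except for the short roots of $B_n$. So $\Phi_K$ is the set of long roots of $B_n$, and row 18 occurs as a Levi subgroup.
\end{proof}

\subsection{The cases (e)--(g)}

\begin{prop}\label{prop:efg}
In the cases \textup{(e)--(g)}, $X(\mu,b)_K$ is equidimensional for all $b$.
\end{prop}
\begin{proof}
We also include case (d) with $\sigma=1$, which occurs as a Levi subgroup. Suppose first that $b$ is indecomposable. Let $Z$ be a component, with generic point in the stratum of $w$. Then $w$ is indecomposable and $\ep(w)\geq0$. We show that $e(Z)=2$.

\emph{The upper bound.} By \eqref{eq:parity}, it suffices to show that $\ep(w)\leq3$. This is clear in type $\wt A_2$. In type $\wt C_2$ it holds because $c(w)=0$ implies $\ep(w)=0$. In case (g), write $w=w^\sharp u$, where $w^\sharp\in\KAdm(\mu)$ is the longest element of $wW_K$. Both ends of $w^\sharp$ lie in $D$, and $\ell(u)$ is the number of hyperplanes of $\Phi_K$ between the ends of $w$. Hence
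\begin{equation}\label{eq:short}
\ep(w)=\#\{\text{hyperplanes of short roots between the ends of }w\}-c(w^\sharp)\leq3.
\end{equation}

By Lemma \ref{lem:delta}, it remains to find $w'\succeq w$ in $\KAdm(\mu)$ with $\delta(w')\geq2$.

\emph{Case \textup{(e)}.} We have $\delta(t_k)=2$ for $k\neq0,3$, and $\delta(3\to0)=2$. If the path of $w$ starts at $k\neq0,3$, take $w'=t_k$. Otherwise the path is non-trivial. Its first edge is $3\to0$ or ends at a chamber $k\neq0,3$ in $D$, and we are done again.

\emph{Types $\wt C_2$ and $\wt G_2$.} A long edge has $\delta\geq2$, because it cannot be reversed. We look for a long edge $w'\succeq w$ starting in $D$. If the ends of $w$ were equal or adjacent, then $\ep(w)\geq0$ would make $w$ a trivial path or a short edge, contrary to (P5). By (P4), $w$ therefore lies below a long edge starting in $D$, or below a shortest path $w_2$ of length two from some $k\in D$ to some $k''\neq k$.

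In the second case, the Bruhat interval $[w_2,t_k]$ has two middle elements, so $w_2$ has two paths with different first edges. We are done if any path of $w_2$ contains a long edge starting in $D$. Otherwise the two paths are $k\to k\pm1\to k''$. At least one of the second edges is long, say the one from $k-1$, and then $k-1\notin D$. So $k+1\in D$, its edge is short, and $k''=k+2$. If $D=\{k,k+1\}$, there is an $s$-edge $k\to k+3$, and $k\to k+3\to k+2$ is a path of $w_2$ of the required kind. Otherwise the type is $\wt C_2$, $K=\{s\}$ and $D=\{k,\dots,k+3\}$. By (P3), $sw_2s=(k-1\to k+2\to k+5)$, so $w_2\preceq(k+2\to k+5)$.

\emph{Type $\wt B_3$.} The cone $D$ consists of the chambers $C_\pm=\{x_1>x_2>\pm x_3>0\}$. Put $t_\pm=t_{C_\pm}$. We will take $w'$ among
\[
t_+s_0s_2,\qquad t_+s_2s_0,\qquad t_-s_1s_2,\qquad t_-s_2s_1.
\]
These elements are full. Close up a path of one of them to a cycle, of weight $\gamma$ and thus of length $\langle2\rho,\gamma\rangle$. Suppose that $\gamma$ does not involve some simple coroot, and let $\omega$ be the corresponding fundamental weight. Then $x\omega$ weakly decreases along every edge of the cycle, so it is constant, which contradicts fullness. So the cycle has length at least $6$, and $\delta(w')\geq4-2=2$.

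By (P4), $w^\sharp$ has a path made of at most one edge between $C_+$ and $C_-$ and of loops. Adding $s$-edges for $u$ gives a path of $w$. Let $\Sigma$ be the set of signs for which $C_\pm$ occurs on the path of $w^\sharp$. We apply (P5) three times.
\begin{itemize}
\item If $s_0,s_1\not\leq u$, then \eqref{eq:short} gives $c(w^\sharp)\leq1$. So there are no loops, and all closed chambers of the path contain $(1,1,0)$. Hence $s_0\leq u$ or $s_1\leq u$.
\item If $\Sigma=\{+\}$ and $s_0\not\leq u$, they all contain $(1,1,1)$. The case $\Sigma=\{-\}$ is symmetric. So we may assume that $+\in\Sigma$ and $s_0\leq u$.
\item They do not all contain $(1,0,0)$. So $s_2\leq u$, or there is a loop through $\bar s_2C_\pm$.
\end{itemize}
If $s_2\leq u$, then $u'\leq u$ for $u'=s_0s_2$ or $u'=s_2s_0$. From $w^\sharp\leq t_+$ and the lifting property of the Bruhat order we get $w\leq w^\sharp u'\leq t_+u'$. In the other case we move the loop to $C_+$ and obtain $w^\sharp\leq t_+s_2$. Then $w\leq w^\sharp s_0\leq t_+s_2s_0$.

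Now let $b$ be decomposable. Apply Proposition \ref{prop:HN} to the Levi subgroup given by the non-zero coefficients of $\mu^\diamond-\nu_b$. In case (e) it is a torus. In types $\wt C_2$ and $\wt G_2$, Corollary \ref{cor:lower}(3) applies. In type $\wt B_3$, either all its factors are covered by Corollary \ref{cor:lower}(2), and all pieces have pure excess $0$, or every piece is in case (d) with an indecomposable class and has pure excess $2$.
\end{proof}

\section{Proof of the classification}\label{sec:4}

We return to an arbitrary cocharacter $\mu\neq0$. It remains to prove equidimensionality in the cases (b)--(d) and to give counterexamples in the cases (e)--(g).

\subsection{The cases (b)--(d)}

Let $P_\mu$ be the convex hull of $W_0\mu$. For $w\in\Adm(\mu)$ and $x\in\ov\fa$ we have $w(x)-x\in P_\mu$ by \cite{KR00}. If $x$ is a special vertex, this point also lies in $\mu+Q^\vee$.

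In type $\wt C_2$ we use coordinates in which the walls are $x_1\pm x_2\in\mathbb Z$ and $x_i\in\frac12+\mathbb Z$, and $\fa=\{|x_2|<x_1<\frac12\}$. The special vertices are $o_\pm=(\frac12,\pm\frac12)$. The elements $s_0,s_2,s_1$ are the reflections in $x_1+x_2=0$, $x_1-x_2=0$ and $x_1=\frac12$. We write $\mu=(a_1,a_2)\in\mathbb Z^2$ with $a_1\geq a_2\geq0$, so that $\ell(t^\mu)=3a_1+a_2$. The lattice $Q^\vee$ consists of the integral vectors with even sum. In case (d) we have $D=\{x_1>|x_2|\}$, and for $w\in\KAdm(\mu)$,
\begin{equation}\label{eq:neg}
\bar w(1,0)=(-1,0)\ \Longrightarrow\ c(w)\geq2,\text{ with equality only if }w(0)\in W_0\mu\cap D.
\end{equation}
Indeed, $\lambda=w(0)$ lies in $P_\mu\cap D$, and the alcove $w\fa=\lambda-\fa$ is two steps closer to $\fa$ than $\lambda+\fa$.

\begin{prop}\label{prop:easy}
All $X(\mu,b)_K$ are equidimensional in case \textup{(b)}, and in the cases \textup{(c)} and \textup{(d)} with $\sigma\neq1$.
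\end{prop}
\begin{proof}
Let $Z$ be a component. We use $0\leq e(Z)\leq|\Phi^+|$ and \eqref{eq:parity}.

In case (b) with $\sigma^d\neq1$, the excess is odd and at most $2$, so $e(Z)=1$. In case (c), no $t^\lambda$ is straight because all Newton points vanish. So $e(Z)=2$ by Corollary \ref{cor:lower}(1).

Consider case (b) with $\sigma^d=1$, where $e(Z)\in\{0,2\}$. If only one of the $d$ components of $\mu$ is non-zero, a point $(g_1,\dots,g_d)$ is determined by one of its entries. This identifies the variety with one for $d=1$ over an unramified extension of $F$, and Corollary \ref{cor:lower}(2) applies. Suppose that at least two components are non-zero. The only straight maximal elements are $t^{\pm\mu}$, and $X(\mu,b)_K$ is discrete for their class by Proposition \ref{prop:basic}(2). In type $\wt A_1$, a non-maximal admissible element lies below both maximal ones. So every element of $\Adm(\mu)\setminus\{t^{\pm\mu}\}$ lies below a maximal element that is not straight. Hence $e(Z)=2$ for all other classes.

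In case (d) we have $\vs(x_1,x_2)=(x_1,-x_2)$ and $e(Z)\in\{1,3\}$. If $\ep(w)=3$, then either $c(w)=0$, or $c(w)=1$ and $\bar w\vs=-1$. The second case is excluded by \eqref{eq:neg}. In the first, $w=t^\mu$ up to symmetry, and we take $o=o_+$. The chamber containing $\mu+\fa-o_+$ lies in $D$, so $\ep(w)=1$. Thus $e(Z)=1$.
\end{proof}

For the rest of this subsection we are in case (c) or (d) with $\sigma=1$. Then $\ep(w)$ is even, vanishes if $c(w)=0$, and is at most $2$. We call $\mu$ \emph{thin} if it is singular in case (c), or if $a_2=0$ in case (d).

\begin{prop}\label{prop:thin}
If $\mu$ is thin, every component of $X(\mu,b)_K$ has excess $0$.
\end{prop}
\begin{proof}
By Corollary \ref{cor:lower}, it suffices to show $e(X_w(b))\leq0$ for indecomposable $w\in\KAdm(\mu)$ with $\ep(w)=2$. Suppose $c(w)=1$. Then $w$ is the product of a maximal element $t^\lambda$ of $\KAdm(\mu)$ and a reflection, and $\bar w\lambda\neq\lambda$. The mirror of $\bar w$ contains a ray at angle $\pi/3$ to $\lambda$ in case (c), and at angle $\pi/4$ in case (d) by \eqref{eq:neg}. This ray and $\lambda$ lie in one closed chamber, so $w$ is decomposable.

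What remains is case (d) with $c(w)=2$ and $\bar w=-1$. For $\mu=(m,0)$, \eqref{eq:neg} gives $w(x)=(m-x_1,-x_2)$. We use induction on $m$. If $m=1$, then $\ell(w)=1$, and Proposition \ref{prop:basic}(2) gives $e(X_w(b))\leq\deff(b)-1\leq1$, which suffices by parity.

For $m\geq2$, apply Proposition \ref{prop:basic}(3) with $s_1$. The element $s_1ws_1=s_0s_2t^{(m-2,0)}$ has length $\ell(w)-2$. Its variety maps to $X((m-2,0),b)_K$ with fibers of dimension at most $2$. By induction, its contribution to $e(X_w(b))$ is at most $2(1+2)-6=0$. The element $s_1w$ has the same length as its conjugate $ws_1\colon x\mapsto(x_1+m-1,-x_2)$, which is straight of length $3m-3$ and defect $1$. Its contribution is at most $2-3+1=0$.
\end{proof}

\begin{lem}\label{lem:interior}
Suppose that $\mu$ is not thin and that $w\in\KAdm(\mu)$ is indecomposable. Then $w(o)-o$ lies in the interior of $P_\mu$ for some special vertex $o$ of $\fa$.
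\end{lem}
\begin{proof}
Suppose that all these points lie on the boundary. Note that $w$ is decomposable if some $w(x)-x$ lies on a side of $P_\mu$ whose normal vector is fixed by $\bar w$.

In case (c), $P_\mu$ is a hexagon with angles $2\pi/3$ whose sides are unions of edges of the triangular lattice $\mu+Q^\vee$. Two adjacent lattice points on its boundary lie on a common side. If $\bar w=1$, then $w$ is decomposable. If $\bar w=s_\alpha$, the points $w(o)-o$ take two values differing by $\alpha^\vee$. They lie on a side parallel to $\alpha^\vee$, so $w$ is decomposable. If $\bar w$ is a rotation, they are three mutually adjacent lattice points, which cannot all lie on the boundary.

In case (d), put $a=a_1+a_2\geq2$, $\lambda=w(0)$, $p^\pm=w(o_\pm)-o_\pm$ and $q^\pm=p^\pm-\lambda=\bar wo_\pm-o_\pm$. Then $q^\pm\in\{0,-1\}\times\{0,\mp1\}$. From $w(o_+)\in\ov D$ we get $p^+_1\geq p^+_2$ and $p^+_1+p^+_2\geq-1$. So $p^+$ lies on one of the lines $x_1=a_1$ and $x_1\pm x_2=a$. (If $p_2^+=-a_1$, then $p^+_1-p^+_2\geq a-1$, and parity gives $p^+_1-p^+_2=a$.) If $p^+_1+p^+_2=a$, then $\lambda\in P_\mu$ forces $q^+=0$, and $w$ is decomposable. The same argument applies to $p^-$. So for each sign, one of the following holds:
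\[
(A_\pm)\quad\lambda_1=a_1\text{ and }q_1^\pm=0;\qquad\qquad(B_\pm)\quad p^\pm_1\mp p^\pm_2=a.
\]

If $(A_+)$ and $(A_-)$ hold, then $\bar w$ fixes $(1,0)$ and $w$ is decomposable. If $(B_+)$ and $(B_-)$ hold, then
\[
2\geq(q^+_1-q^+_2)+(q^-_1+q^-_2)=2(a_1-\lambda_1)+2a_2\geq2,
\]
and equality gives $(A_+)$ and $(A_-)$. By symmetry, we are left with the case where $(A_+)$ and $(B_-)$ hold and $(A_-)$ fails. Then $\bar wo_+\in\{o_+,o_-\}$. If $\bar wo_+=o_+$, then $(B_-)$ shows that $w$ is decomposable. Otherwise $\bar wo_-=-o_+$, so $q^-=(-1,0)$ and $\lambda_1+\lambda_2=a+1$, which contradicts $\lambda\in P_\mu$.
\end{proof}

\begin{prop}\label{prop:thick}
If $\mu$ is not thin, every component of $X(\mu,b)_K$ has excess $0$ for decomposable $b$ and excess $2$ for indecomposable $b$.
\end{prop}
\begin{proof}
By Corollary \ref{cor:lower}(3), we may assume that $b$ is indecomposable. Let $\mu'$ be $\mu$ minus the sum of the two simple coroots. It is dominant and $\ell(t^{\mu'})=\ell(t^\mu)-4$. Every point of $\mu+Q^\vee$ in the interior of $P_\mu$ lies in $P_{\mu'}$.

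For a special vertex $o$ of $\fa$, let $\cK_o$ and $W_o$ be its parahoric subgroup and its Weyl group. Let $Y_o$ be the set of $\sigma$-conjugates of $\ov{\cK_ot^{\mu'}\cK_o}$ under $\cK$. It is irreducible, and it is closed because $\cK/I$ is proper. Its classes lie in $B(G,\mu')$, so they satisfy $r\leq\ell(t^\mu)-4$.

We claim that $Y_o\subset\cK\,\Adm(\mu)\,\cK$ and $\dim_KY_o\geq\ell(t^\mu)-1$. In case (c), let $s$ be the reflection in the wall opposite to $o$, and let $\lambda\in W_0\mu$ be negative on the roots of the other two walls. Then $t^\lambda s$ is admissible, lies in $W_ot^{\mu'}W_o$, and has length $\ell(t^{\mu'})+3$. So it is the longest element of this double coset. In case (d), say $o=o_+$. Then $t^\mu s_0\in\KAdm(\mu)$ lies in $W_ot^{\mu'}W_o$. The element $s_2t^\mu s_0\in W_Kt^\mu W_K$ has length $\ell(t^{\mu'})+4$, so it is the longest element of that double coset. The claim follows in both cases.

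By Lemmas \ref{lem:dec} and \ref{lem:interior}, $X(\mu,b)_K$ is the union of the $X_{Y_o}$. For each component $Z$, Theorem \ref{thm:lower} gives
\[
e(Z)\geq2(\ell(t^\mu)-1)-(\ell(t^\mu)-4)-\ell(t^\mu)=2,
\]
and this agrees with the upper bound.
\end{proof}

\subsection{Counterexamples in the cases (e)--(g)}

\begin{prop}\label{prop:counter}
In each of the cases \textup{(e)--(g)}, there is $\mu\in Q^\vee$ such that $X(\mu,1)_K$ is not equidimensional.
\end{prop}
\begin{proof}
We write $012$ for $s_0s_1s_2$, and $\dim(w)$ for $\dim X_w(1)$. Dimensions are computed with Proposition \ref{prop:basic}. The variety $X_w(1)$ is empty if $w$ is decomposable, or straight of positive length. In each case we give a non-empty open stratum and a stratum of larger dimension; openness follows from \eqref{eq:rules}.

\emph{Case \textup{(e)}.} Let $\sigma$ exchange $s_1$ and $s_2$, so that $K\subset\{s_0\}$, and let $\mu$ be three times a fundamental coweight. For one of the two choices, the maximal elements of $\Adm(\mu)$ are $021021$, $210210$ and $102102$. The first two are translations by a dominant and an antidominant vector, so they are straight. The element $21021$ lies below only these two. Successive $\sigma$-conjugations give $21021\to102\to0$. The other terms in Proposition \ref{prop:basic}(3) are $1021$, which is $\sigma$-conjugate to the straight element $0121$, and the $\sigma$-Coxeter element $02$. So $\dim(21021)=3$. On the other hand, $102102\to0210\to21$ shows that $\dim(102102)\geq4$.

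\emph{Case \textup{(f)}, $K=\emptyset$.} Take $\mu=(1,1)$. The maximal elements are the cyclic shifts of $0121$. The admissible elements above $02$ are translations or Coxeter elements, so they are straight. We have $\dim(02)=2$ and $\dim(121)=3$.

\emph{Case \textup{(f)}, $K=\{s_1\}$.} Take $\mu=(2,2)$. The maximal elements of $\KAdm(\mu)$ are $(0121)^2$ and $(2101)^2$. An element of $\KAdm(\mu)$ with $c=1$ arises by deleting a letter $1$. Its mirror is a coordinate axis, so it is decomposable. Hence the strata with $c=2$ are open. The linear part of $012101$ is a rotation of order four. So this element lies in $[1]$, and $\dim(012101)\leq4$ by Proposition \ref{prop:virt}(1). But $012120\to1212$ gives $\dim(012120)\geq5$.

\emph{Case \textup{(f)}, $K=\{s_2\}$.} Take $\mu=(2,0)$. The maximal elements of $\KAdm(\mu)$ are $010212$ and $102102$. An element with $c=1$ arises by deleting a letter $0$ or $2$. Its mirror is a diagonal, so it is decomposable. As before, the stratum of $0102$ is non-empty and open, of dimension at most $3$, while $\dim(0101)=4$. The level $\{s_0\}$ is symmetric.

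\emph{Type $\wt G_2$.} Let $K=\{s_0,s_2\}$, where $s_2$ is the middle node, and let $\mu$ be the coroot of the highest root. The only maximal element of $\KAdm(\mu)$ is $t^\lambda=121202$, and $\lambda$ bisects $D$. The elements $t^\lambda s_0$ and $t^\lambda s_2$ are decomposable, so the stratum of $1210\in t^\lambda W_K$ is open. We have $1210\to20$, and the other term $210$ is a Coxeter element. So $\dim(1210)=3$, while $\dim(1212)=4$.

\emph{Type $\wt B_3$.} Use the coordinates of Table \ref{tab} and take $\mu=(1,1,0)$. Then $\ell(t^\mu)=8$ and $t^\mu W_K=323\,W_K$. If $u\in W_K$ has length at most $2$, it fixes $(1,0,0)$ or one of $(1,1,\pm1)$, so $t^\mu u$ is decomposable. Hence the stratum of $32301$ is open. We have $32301\to201$, and the other term $2301$ is a Coxeter element. So $\dim(32301)=4$, while $\dim(32312)=5$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
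Let $G$ be a connected reductive group over $F$ and let $K$ be a level.
\begin{enumerate}[\upshape(1)]
\item $X(\mu,b)_K$ is equidimensional for all $\mu$ and $b$ if and only if every $F$-simple factor of $G_\ad$, with its level, is in one of the cases \textup{(a)--(d)}.
\item Let $\mu$ be sufficiently regular. Then $X(\mu,b)_K$ is equidimensional for all $b$ if and only if every such factor is in one of the cases \textup{(a)--(g)}.
\end{enumerate}
If $K$ is very special and $[b]\in B(G,\mu)$, then $X(\mu,b)_K$ has pure dimension $\langle\rho,\mu-\nu_b\rangle-\deff(b)/2$, and the open locus where $g^{-1}b\sigma(g)\in\cK t^\mu\cK$ is dense.
\end{thm}
\begin{proof}
By Section \ref{ssec:red}, we may treat the simple factors separately. Equidimensionality holds in case (a) by Corollary \ref{cor:lower}(2), and in the cases (b)--(d) by Propositions \ref{prop:easy}, \ref{prop:thin} and \ref{prop:thick}. Together with Proposition \ref{prop:efg} and Theorem \ref{thm:bad}, this proves (2). Part (1) then follows from Proposition \ref{prop:counter}, since elements of $Q^\vee$ are cocharacters for every $G$ with the given adjoint group.

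For very special $K$, the dimension formula says that the excess is $0$. The complement of the open locus is the union of the $X(\lambda,b)_K$ with $\lambda<\mu$, which have smaller dimension.
\end{proof}

\begin{rmk}
Theorem \ref{thm:main} does not decide equidimensionality for an individual $\mu$ near the walls when the level is outside the cases (a)--(d). Both answers occur there. Proposition \ref{prop:counter} gives negative examples. On the other hand, the Iwahori level of $\mathrm{GL}_5$ is bad, yet for $\mu=(2,1,0,0,0)$ the varieties with indecomposable $b$ are equidimensional \cite{SV25}.
\end{rmk}

\end{document}
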